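\documentclass[prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Results for Gluon Quasiparticles in a Polyakov Loop Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical behavior of gluon quasiparticles in a Polyakov loop background for every $SU(N)$ and every quasiparticle mass $M(T)$, with no ansatz for the eigenvalues of the loop. Deconfinement is continuous for $N=2$, and the Polyakov loop jumps for all $N\geq 3$. This holds for the Haar measure potential, for the $T^2$ potential of matrix models, and for any mixture of the two. For $SU(3)$ with the Haar measure potential, the jump lies between $0.39$ and $0.45$ whatever the mass. If the mass does not decrease with temperature, the latent heat is below $1.09\,T_c^4$, short of the most precise lattice value.
\end{abstract}

\maketitle

The deconfinement transition of pure gauge theories is a demanding test for any description of the gluon plasma. Lattice simulations find a second-order transition for $SU(2)$, and first-order transitions for $SU(3)$ and the larger groups which have been studied \cite{Lucini}. The $SU(3)$ latent heat has now been computed to one percent \cite{Giusti}. Symmetry explains only part of this pattern. For $SU(3)$ a cubic invariant forces a discontinuity \cite{Svetitsky}. For $N\geq 4$ the outcome depends on a quartic coupling whose sign is a matter of dynamics \cite{Notes}.

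Phenomenological potentials for the eigenvalues of the Polyakov loop reproduce the pattern. Two of them were shown in \cite{MMO} to give first-order transitions for $N=3,4,5$. One has since been developed into a matrix model, which has been solved numerically for particular $N\geq4$ \cite{Dumitru,Lin} and analytically at $N=\infty$ \cite{PS}. It is argued in \cite{Dumitru} that terms cubic in the eigenvalues make a first-order transition generic. For $N\geq4$ such terms lower the quartic coupling, but they do not fix its sign. Nor does the large-$N$ solution, whose potential at the transition is exactly flat.

Quasiparticle models instead describe the equation of state through a temperature-dependent gluon mass \cite{Peshier}. Meisinger, Ogilvie and Miller joined the two approaches \cite{MOM}. They found numerically, for $SU(3)$ and two forms of the mass, that a first-order transition survives and that Polyakov loop effects fade above about $2.5T_c$. Later work has explored other masses and potentials, again by numerical minimization \cite{SR,Ruggieri,Alba}. The quasiparticle model of \cite{Zhu} covers general $N$, but assumes equally spaced eigenvalues.

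Here we show that the order of the transition can be established for all $N$ and all masses at once. The main tool is an exact finite-$N$ formula for the quartic term in the free energy. For $SU(3)$ we also locate the global minimum, and obtain mass-independent bounds on the order parameter and the latent heat. To our knowledge neither the all-$N$ result nor these bounds have been obtained before.

As in \cite{MOM}, the Polyakov loop $P$ is a constant element of $SU(N)$, with eigenvalues $e^{i\theta_j}$ and normalized trace $L=Tr_F P/N$. Its equilibrium value minimizes
\begin{equation}
f(T,P)=V(T,P)-p_g(T,P,M(T))+B(T,P),\qquad
p_g=-2T\int\frac{d^3k}{(2\pi)^3}\,Tr_A\ln\left[1-e^{-\omega_k/T}P\right],
\end{equation}
where $\omega_k^2=k^2+M^2$ and $M(T)\geq0$ is any continuously differentiable function. The bag term \cite{Gorenstein} obeys $\partial_TB=M'\,\partial_Mp_g$ above a reference temperature $T_0$, and we set $B=0$ for $T\leq T_0$. Any $T_0$ is allowed, and $T_0=\infty$ describes models without a bag term. The confining potential is
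\begin{equation}
V=-a\ln\mu(P)+b\sum_{n=1}^\infty\frac{|Tr_FP^n|^2}{n^2}+v_0(T),\qquad a=\frac{T}{R^3},\quad b=b_0T^2,
\end{equation}
with $a,b\geq0$ not both zero. Here $\mu=\prod_{i<j}t_{ij}$, with $t_{ij}=|e^{i\theta_i}-e^{i\theta_j}|^2$, is the Haar measure. The model of \cite{MOM} has $b=0$, and the matrix model has $a=M=0$. Because $f$ depends only on differences of the $\theta_j$, we identify loops which differ by a phase or a permutation. The confined state $P_0$ has eigenvalues equally spaced around the whole circle. We write $T_c$ for a temperature at which $P_0$ ceases to be the global minimum.

In this letter we prove two sets of results. The first holds for all $a$ and $b$, and any $M(T)$. {\it For $N=2$ the minimum leaves $P_0$ continuously. For every $N\geq3$ it jumps at $T_c$ to a loop with $L\neq0$.} If $M/T$ is non-increasing, there is exactly one such $T_c$, and for $N\geq3$ the latent heat $\Delta\varepsilon$ is positive. The second set concerns $SU(3)$ with $b=0$. The minimum then has $L\geq0$, up to a center transformation, and
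\begin{align}
&0.39<L(T_c^+)<0.45 &&\text{for any } M(T),\label{r1}\\
&1-L(T)<0.61\,(T_c/T)^3 &&\text{for $T>T_c$, if $M/T$ is non-increasing},\label{r2}\\
&\Delta\varepsilon<1.09\,T_c^4 &&\text{if $M$ is non-decreasing}.\label{r3}
\end{align}
The linear mass of \cite{MOM} satisfies both monotonicity conditions. So does the running mass used there, if it is held constant below its minimum at $0.2T_c$.

We begin by writing every term in $f$ as a superposition of single modes. A mode of energy $\xi T$ contributes $-Tr_A\ln[1-e^{-\xi}P]$ to the logarithm of the partition function. Subtracting the value at $P_0$ gives
\begin{equation}
G_\xi(P)=\sum_{n=1}^\infty\frac{e^{-n\xi}}{n}\left(|Tr_FP^n|^2-|Tr_FP_0^n|^2\right)
=\sum_{i<j}\ln\frac{y+t^0_{ij}}{y+t_{ij}}
=\sum_{k=1}^\infty\frac{w^k}{k}E_k(P),
\label{G}
\end{equation}
where $y=4\sinh^2(\xi/2)$, $w=4/(y+4)$, and $E_k=\sum_{i<j}[(1-t_{ij}/4)^k-(1-t^0_{ij}/4)^k]$. In particular, $E_1=N^2|L|^2/4$.

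A theorem of Cohn and Kumar \cite{CK} states that among $N$ points on a circle, the regular polygon minimizes $\sum_{i<j}U(t_{ij})$ whenever $(-1)^nU^{(n)}\geq0$ on $(0,4]$ for all $n$. It has been applied to purely confining Polyakov loop potentials in \cite{Mihajlovic}. Here it gives $E_k\geq0$, so $G_\xi$ is non-negative and non-increasing in $\xi$. Moreover $G_0=\ln[\mu(P_0)/\mu(P)]$ is strictly positive for $P\neq P_0$, by Hadamard's inequality for the Vandermonde determinant.

Let $\delta p$ and $\delta s$ be the quasiparticle pressure and entropy density, less their values at $P_0$. With $m=M/T$,
\begin{equation}
\delta p=\frac{T^4}{\pi^2}\int_m^\infty d\xi\,\xi\sqrt{\xi^2-m^2}\,G_\xi,\qquad
\delta s=\frac{\partial\,\delta p}{\partial T}\Big|_M=\frac{T^3}{\pi^2}\int_m^\infty d\xi\,\xi\sqrt{\xi^2-m^2}\,(1-\xi\partial_\xi)G_\xi .
\label{ps}
\end{equation}
The same subtraction applied to $p_g-B$ gives $W=\int_0^TdT'\,\delta s(T')$. The mass in the integrand is $M(T)$ if $T\leq T_0$, and $M(\max(T',T_0))$ otherwise. After an integration by parts in $\xi$,
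\begin{align}
F&\equiv f(T,P)-f(T,P_0)=aG_0+b\int_0^\infty G_\xi\,d\xi-W,\label{F}\\
W&=\int G_\xi\,d\nu(\xi),\qquad
\nu(\xi)=\frac{1}{3\pi^2}\int_0^TdT'\,T'^3\,(4\xi^2-m^2)\sqrt{\xi^2-m^2}\;\Theta(\xi-m),\label{nu}
\end{align}
where $m$ now depends on $T'$. The mass and the bag term enter only through the positive measure $d\nu$. We will need three of its properties.

The first is that $\nu(\xi)/\xi^3$ is non-decreasing and at most $T^4/3\pi^2$, as is clear from (\ref{nu}). It is therefore a positive superposition of step functions. For a smooth, exponentially decaying function $\Phi(\xi)$ we have $\int\Phi\,d\nu=-\int\nu\,\Phi'\,d\xi$, and hence
\begin{equation}
\int\Phi\,d\nu>0\qquad\text{if}\qquad
{\cal T}(\xi_0)\equiv-\int_{\xi_0}^\infty\xi^3\,\Phi'(\xi)\,d\xi>0\quad\text{for all }\xi_0\geq0 .
\label{tail}
\end{equation}
This criterion makes no reference to the mass.

The second property concerns the weight of paths which wind $n$ times around Euclidean time,
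\begin{equation}
\chi(n)\equiv n\int e^{-n\xi}\,d\nu=\frac{1}{\pi^2}\int_0^TdT'\,T'^3m^2\,\big[zK_3(z)\big]_{z=nm}.
\end{equation}
The Bessel recursion relations give
\begin{equation}
(zK_3)''=K_4+2K_2+zK_1,\qquad (zK_3)''''=\tfrac14\left(K_6+4K_4+5K_2-2K_0\right)+zK_1 .
\end{equation}
Since $K_2>K_0$, both $\chi''(n)$ and $\chi''''(n)$ are positive for real $n>0$. This remains true at $m=0$, where $m^2zK_3\to8/n^2$.

The third property requires that $M/T$ be non-increasing. If $\Phi$ is non-negative and non-increasing, then $T^{-4}\int\Phi\,d\nu$ is non-decreasing in $T$. Indeed, $(1-\xi\partial_\xi)\Phi\geq0$, so the second integral in (\ref{ps}), with $\Phi$ in place of $G_\xi$, is non-increasing in $m$. At fixed $T'/T$, $m$ is in turn non-increasing in $T$.

We now turn to the phase structure. Equations (\ref{G}) and (\ref{F}) give
\begin{equation}
F=\sum_{k=1}^\infty\frac{c_k}{k}E_k,\qquad c_k=a+bI_k-Z_k,\qquad I_k=\int_0^\infty w^k\,d\xi,\qquad Z_k=\int w^k\,d\nu ,
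\label{ck}
\end{equation}
with $I_1=2$ and $I_2=4/3$. The ratio $Z_k/I_k$ is the mean of the non-decreasing function $\nu/\xi$ in the probability density $-\xi\,\partial_\xi w^k/I_k$. Raising $k$ by one multiplies this density by a constant times the decreasing function $w$. Thus $Z_k/I_k$ strictly decreases with $k$, and $c_k>I_kc_1/2$ for $k\geq2$. It follows that $P_0$ is the unique minimum whenever $c_1\geq0$. This is the case at low temperature, because $Z_1=O(T^4)$.

For $SU(2)$ nothing more is needed. There $E_k=L^{2k}$, so $P_0$ is unstable for $c_1<0$. At $c_1=0$ it is still the unique minimum, and $c_2>0$. The transition is continuous, with $L^2\simeq-c_1/c_2$.

For $N\geq3$ we will show that $P_0$ is never a degenerate local minimum. We expand each $G_\xi$ about $P_0$ for $\xi>0$, and then superpose according to (\ref{F}). This is legitimate because, by the second form in (\ref{G}), $G_\xi$ is analytic in a fixed complex neighborhood of $P_0$, continuous at $\xi=0$, and $O(e^{-\xi})$ there.

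Put $\theta_j=2\pi j/N+\eta_j$ and $\hat\eta_k=\sum_j\eta_je^{2\pi ijk/N}$. To second order, $|Tr_FP^n|^2$ equals $N^2-n^2\sum_{k=1}^{N-1}|\hat\eta_k|^2$ if $N$ divides $n$, and $n^2|\hat\eta_n|^2$ otherwise. With $\psi(n)=ne^{-n\xi}$, this gives $G_\xi\simeq\frac12\sum_{k=1}^{N-1}\Lambda_k[\psi]\,|\hat\eta_k|^2$, where
\begin{equation}
\Lambda_k[\psi]\equiv\sum_{l=0}^\infty\left[\psi(lN+k)+\psi(lN+N-k)-2\psi(lN+N)\right]
=-\partial_\xi\left[e^{-k\xi}+\frac{4\sinh^2(k\xi/2)}{e^{N\xi}-1}\right].
\end{equation}
The last expression tends to $k(N-k)/N$ as $\xi\to0$, and its integral over $\xi$ is one. Therefore
\begin{equation}
F\simeq\frac12\sum_{k=1}^{N-1}\lambda_k|\hat\eta_k|^2,\qquad
\lambda_k=\lambda_{N-k}=a\,\frac{k(N-k)}{N}+b-\Lambda_k[\chi].
\end{equation}
Convexity of $\chi$ makes $\Lambda_k[\chi]$ non-increasing for $1\leq k\leq N/2$, so $\lambda_1$ is the smallest eigenvalue. It also gives $\Lambda_1[\chi]=\chi(1)+\sum_r\delta^2\chi(r)\geq\chi(1)$. Here and below $r$ runs over $N,2N,\ldots$, and $\delta^2\chi(r)=\chi(r+1)-2\chi(r)+\chi(r-1)$.

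To go beyond second order, we place the eigenvalues at the solutions of Kepler's equation,
\begin{equation}
\theta_j-A\sin\theta_j=\alpha+\frac{2\pi j}{N},\qquad |A|<1 ,
\label{kepler}
\end{equation}
and average over $\alpha$. This is a discrete version of the flat direction at $N=\infty$, called the $b$-mode in \cite{Lin}. Its advantage is that the average can be done exactly at finite $N$. If $\theta-A\sin\theta=\phi$, an integration by parts gives Bessel's classical series
\begin{equation}
e^{in\theta}=-\frac A2\,\delta_{n1}+\sum_{l\neq0}\frac nl\,J_{l-n}(lA)\,e^{il\phi},\qquad n\geq1 .
\end{equation}
The sum over eigenvalues keeps only multiples of $N$, and the average over $\alpha$ removes the cross terms in $|Tr_FP^n|^2$. We obtain
\begin{align}
\frac{\langle G_\xi\rangle}{N^2}&=\frac{A^2}{4}\psi(1)+\sum_r\frac{1}{r^2}\Big[\sum_{j=-\infty}^\infty\psi(|r+j|)\,J_j(rA)^2-\psi(r)\Big]\nonumber\\
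&=\frac{A^2}{4}\Lambda_1[\psi]+\frac{A^4}{64}\sum_rr^2\,\delta^4\psi(r)+O(A^6).
\label{avg}
\end{align}
For $\xi>0$ the series converges uniformly for small complex $A$. The second line uses $J_0^2\simeq1-z^2/2+3z^4/32$, $J_{\pm1}^2\simeq z^2/4-z^4/16$ and $J_{\pm2}^2\simeq z^4/64$.

Since $\delta^4e^{-r\xi}=y^2e^{-r\xi}$, the quartic sum in (\ref{avg}) is $-h'(\xi)$, where $h=y^2\sum_rr^2e^{-r\xi}$. At small $\xi$, $h=2\xi/N+O(\xi^3)$. For $N\geq3$, $h$ also vanishes at infinity. The Haar term thus contributes $-2a/N$ to this sum, and the $b$ term contributes nothing. The result is
\begin{equation}
\langle F\rangle=\frac{N^2}{4}\lambda_1A^2-\left[\frac{aN}{32}+\frac{N^2}{64}\sum_rr^2\,\delta^4\chi(r)\right]A^4+O(A^6),\qquad N\geq3 .
\label{main}
\end{equation}
The difference $\delta^4\chi(r)$ is a weighted average of $\chi''''$ over $[r-2,r+2]$, and $r-2\geq1$. The bracket is therefore strictly positive, for every mass. The argument fails for $SU(2)$ because there the interval reaches $n=0$.

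If $\lambda_1\leq0$, equation (\ref{main}) shows that there are loops with $F<0$ arbitrarily close to $P_0$. At $T_c$ the loop $P_0$ is still a global minimum, so all the $\lambda_k$ must be strictly positive. By continuity, $P_0$ remains the only minimum in a fixed neighborhood for all $T$ near $T_c$. The new global minima lie outside this neighborhood. They accumulate at a loop $P_c\neq P_0$ with $F(T_c,P_c)=0$, and the transition is discontinuous.

For $N\geq4$ we must still exclude a jump to a partially confined state with $L=0$. We apply (\ref{tail}) to $\Phi=e^{-\xi}-w^2$. From $\int_0^\infty v^2\cosh^{-4}v\,dv=(\pi^2-6)/18$ we find ${\cal T}(0)=14-4\pi^2/3>0.8$. With $x=e^{-\xi}$,
\begin{equation}
-\Phi'=x\left[1-\frac{32x(1-x)}{(1+x)^5}\right].
\end{equation}
The fraction has a single maximum, and exceeds one at $\xi=1$. Hence $-\Phi'$ is positive, then negative, then positive, with its first zero below $\xi=1$. On the first interval ${\cal T}$ falls by less than $\int_0^1\xi^3d\xi=1/4$. On the second it rises, and on the third it is the integral of a positive function. We conclude that $Z_2<\chi(1)$.

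At $T_c$ we have $\lambda_1>0$, and so $\chi(1)<a+b$. For $k\geq2$ it follows that
\begin{equation}
Z_k\leq\tfrac34I_kZ_2<\tfrac34I_k(a+b)\leq a+bI_k ,
\end{equation}
that is, $c_k>0$. A loop $P\neq P_0$ with $L=0$ has $E_1=0$ and $G_0>0$, so (\ref{ck}) gives $F>0$. Therefore $L(P_c)\neq0$.

Finally, suppose that $M/T$ is non-increasing. By the third property of $\nu$, $W/T^4$ is non-decreasing in $T$, while $a/T^4$ and $b/T^4$ fall as powers. For each $P\neq P_0$ with finite $F$, the ratio $F/T^4$ then has strictly negative slope, and is negative at high temperature. Hence $T_c$ exists and is unique. The negative slope at $P_c$ gives a positive latent heat. This completes the proof of the first set of results.

The sign in (\ref{main}) is not automatic for eigenvalue models. In the one-loop massive gauge theory of \cite{Reinosa,Zhu}, confinement is due to massless ghosts. Equation (\ref{main}) applies with $a=b=0$ and $\chi(n)\propto3m^2K_2(nm)-2/n^2$. At large $N$, the condition $\lambda_1=0$ becomes $3m^2K_2(m)=2$. The massive contribution to $\delta^4\chi(r)$ is then exponentially small, the ghosts dominate, and the bracket is negative. Our argument does not decide the order of the transition in that model.

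We now specialize to $SU(3)$ with $b=0$. The $t_{ij}$ are the squared sides of a triangle inscribed in the unit circle, and their sum is $S=9(1-|L|^2)$. Heron's formula gives $\mu=4(t_{12}t_{13}+t_{12}t_{23}+t_{13}t_{23})-S^2$. The adjoint determinant, expanded in $L$ in \cite{SR}, then takes the compact form
\begin{equation}
\prod_{i<j}(y+t_{ij})=y\left(y+\frac S2\right)^2+\mu\left(1+\frac y4\right),\qquad
\mu=27\left(1-6|L|^2+8\,{\rm Re}\,L^3-3|L|^4\right).
\end{equation}
At fixed $\mu$, $F$ therefore decreases as $|L|$ grows. We also have $\mu\leq27(1-|L|)^3(1+3|L|)$, where the right side decreases with $|L|$ and equality requires $L^3\geq0$. The minimum thus has $L^3\geq0$, as is usually assumed, and we take $L\geq0$.

The $t_{ij}$ are now $t,t,u$, with $t=3(1-L)$ and $u=t(4-t)$, and $G_0=-\ln[(1-L)^3(1+3L)]$. Differentiating (\ref{G}) gives
\begin{equation}
\partial_LF=(a-\kappa)\,\partial_LG_0,\qquad \kappa=\int\kappa_\xi\,d\nu,\qquad
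\kappa_\xi=\frac{\partial_LG_\xi}{\partial_LG_0}=\frac{u}{y+u}\cdot\frac{y+2t}{2(y+t)} .
\label{gap}
\end{equation}
Both factors in $\kappa_\xi$ are positive and concave in $t$. For $t<2$ both increase. For $2<t<3$ one decreases and the other increases, so their product is strictly concave. Its slope at $t=3$ is negative. Thus $\kappa$ has a single maximum, and $F$ has at most one local minimum with $L>0$, at the smallest root $t$ of $\kappa=a$.

The value $L_c=L(T_c^+)$ satisfies $F=\partial_LF=0$, or
\begin{equation}
\int\Phi\,d\nu=0,\qquad \Phi=\kappa_\xi G_0-G_\xi .
\label{Lc}
\end{equation}
This integral vanishes at $L=0$, and its derivative is $G_0\,\partial_L\kappa$. It is therefore positive for $0<L<L_c$ and negative for $L>L_c$. We need only find its sign at $L=0.39$ and $L=0.45$.

For $1<t<2$, partial fractions give $\Phi=\int ds\,\sigma(s)/(y+s)$, with
\begin{equation}
\sigma(s)=\frac{uG_0}{2(3-t)}\left[\delta(s-t)+(2-t)\,\delta(s-u)\right]-2\cdot{\bf 1}_{[t,3]}(s)+{\bf 1}_{[3,u]}(s).
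\end{equation}
Using $\Phi=0$ at $y=0$, we can factor this as $\Phi=YQ$, where
\begin{equation}
Y(y)=\frac{y}{(y+t)(y+3)},\qquad
Q(y)=\frac{uG_0}{2}-9L^2-\int ds\,\frac{(s-t)(s-3)\,\sigma(s)}{s\,(y+s)} .
\end{equation}
Because $(s-t)(s-3)\sigma(s)\geq0$, $Q$ is an increasing function. At $L=0.45$ we have $Q(\infty)=1.8207-1.8225<0$. Then $\Phi<0$ for every mode, and $L_c<0.45$.

For the lower bound we use (\ref{tail}), together with the known massless pressure \cite{MMO}. Writing $3L=1+2\cos2\pi q$ with $0\leq q\leq1/3$,
\begin{equation}
g(L)\equiv\frac{1}{\pi^2}\int_0^\infty\xi^2G_\xi\,d\xi=\frac{8\pi^2}{81}(1-3q)^2(2+12q-27q^2),\qquad
g'(L)=\frac{12\pi q(1-2q)(1-3q)}{\sin2\pi q}.
\end{equation}
At $L=0.39$ the closed forms give $g=0.274007$, $g'=1.370518$, $G_0=0.708162$ and $\partial_LG_0=3.535544$. Hence
\begin{equation}
{\cal T}(0)=3\pi^2\left[\frac{g'G_0}{\partial_LG_0}-g\right]>0.014,\qquad
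Q(0)=3t\left[\frac2t+\frac1u-1-G_0\Big(\frac1u+\frac1{2t}\Big)\right]>-0.15 .
\end{equation}
If $Q\geq0$ at $\xi_0$, then ${\cal T}(\xi_0)=\xi_0^3\Phi(\xi_0)+3\int_{\xi_0}^\infty\xi^2\Phi\,d\xi$ is positive. If $Q<0$ at $\xi_0$, then $-\partial_y\Phi\leq0.15\max(Y',0)$ for all $\xi<\xi_0$. Since $\xi^2\leq y$, and $Y$ increases only up to $y=\sqrt{3t}$,
\begin{equation}
{\cal T}(\xi_0)\geq{\cal T}(0)-0.15\int_0^{\sqrt{3t}}y^{3/2}\,Y'(y)\,dy>0.014-0.15\times0.052>0 .
\end{equation}
The integral is elementary, and equals $0.0512$. This proves (\ref{r1}).

The interval is nearly optimal. For $M=0$, equation (\ref{Lc}) gives $L_c\simeq0.395$. For very heavy gluons it reduces to $Q(\infty)=0$, and $L_c\to0.449$, the value for the strong-coupling potential of \cite{Fukushima}. As a check, the numerical solutions in \cite{SR} have $L_c=0.395$ for $M=0$ and $L_c=0.439$ for $M=0.85$ GeV.

The approach to $L=1$ also follows from (\ref{gap}). For $t\leq2$,
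\begin{equation}
\partial_t\ln\frac{\kappa_\xi}{t}=\frac{y}{(y+t)(y+2t)}-\frac{1}{4-t}-\frac{4-2t}{y+u}<0 ,
\end{equation}
because the first term is below $1/(y+3t)$, which is at most the second term for $t\geq1$ and at most the third for $t\leq1$. Let $t_c=3(1-L_c)<2$ and $t_1=t_c(T_c/T)^3$. Since $\kappa_\xi$ decreases with $\xi$, the third property of $\nu$ applies when $M/T$ is non-increasing, and
\begin{equation}
\kappa(t_1,T)\geq\frac{T^4}{T_c^4}\,\kappa(t_1,T_c)\geq\frac{T^4}{T_c^4}\,\frac{t_1}{t_c}\,\kappa(t_c,T_c)=\frac{T}{R^3}=a .
\end{equation}
The smallest root of $\kappa=a$ is thus at most $t_1$, which proves (\ref{r2}).

The latent heat is $\Delta\varepsilon=-T\partial_TF$ at $T_c$ and $L_c$. Because $a\propto T$ and $F=0$ there, it equals $T\partial_TW-W$. Equation (\ref{ps}) shows that $\partial_M\delta p\leq0$. If $M$ is non-decreasing, we then have $W\geq\delta p$ and $\partial_TW\leq\delta s$, with or without the bag term. Therefore
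\begin{equation}
\frac{\Delta\varepsilon}{T_c^4}\leq\frac{T_c\,\delta s-\delta p}{T_c^4}
=\frac{1}{\pi^2}\int_m^\infty d\xi\,\xi^2\sqrt{\xi^2-m^2}\,(-\partial_\xi G_\xi)
\leq3g(L_c)<3g(0.45)<1.09 ,
\end{equation}
which is (\ref{r3}).

These bounds show which features of the fits in \cite{MOM} belong to the model itself. The order parameter was observed there to be similar for all the masses tried, and nearly saturated above $2.5T_c$. Equation (\ref{r1}) fixes its jump to within $0.03$ of $0.42$ for every mass, and (\ref{r2}) gives $L>0.96$ above $2.5T_c$ for every mass with $M/T$ non-increasing. Neither statement uses lattice input.

The latent heat, on the other hand, tests the model. The most precise lattice result is $\Delta\varepsilon/T_c^4=1.175(10)$ \cite{Giusti}, more than eight standard deviations above (\ref{r3}). An earlier determination, $1.025(21)(27)$ \cite{Borsanyi}, is compatible with the bound. If the newer value stands, no choice of $R$, $v_0$, $T_0$ or non-decreasing mass can reproduce it. Either the mass must fall with temperature somewhere at or below $T_c$, or the confining potential must be changed.

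Our results are exact statements about mean-field models, and they do not cure the negative entropy which such models can have in the confined phase \cite{SR}. For $N\geq4$ we have shown that $L$ jumps, but have not bounded the size of the jump or excluded further transitions at higher temperature. The first line of (\ref{avg}) holds at finite $A$, and may be useful for the former problem. The inclusion of quarks will require a new argument, because the free energy then depends on more than the differences of the eigenvalue phases.

\begin{thebibliography}{99}
\bibitem{Lucini} B.~Lucini, M.~Teper and U.~Wenger, Phys.\ Lett.\ B {\bf 545}, 197 (2002), hep-lat/0206029.
\bibitem{Giusti} L.~Giusti, M.~Hirasawa, M.~Pepe and L.~Virz\`{\i}, arXiv:2501.10284.
\bibitem{Svetitsky} B.~Svetitsky and L.~G.~Yaffe, Nucl.\ Phys.\ B {\bf 210}, 423 (1982).
\bibitem{Notes} R.~D.~Pisarski, hep-ph/0203271.
\bibitem{MMO} P.~N.~Meisinger, T.~R.~Miller and M.~C.~Ogilvie, Phys.\ Rev.\ D {\bf 65}, 034009 (2002), hep-ph/0108009.
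\bibitem{Dumitru} A.~Dumitru, Y.~Guo, Y.~Hidaka, C.~P.~Korthals Altes and R.~D.~Pisarski, arXiv:1205.0137.
\bibitem{Lin} S.~Lin, R.~D.~Pisarski and V.~V.~Skokov, arXiv:1301.7432.
\bibitem{PS} R.~D.~Pisarski and V.~V.~Skokov, Phys.\ Rev.\ D {\bf 86}, 081701 (2012), arXiv:1206.1329.
\bibitem{Peshier} A.~Peshier, B.~K\"ampfer, O.~P.~Pavlenko and G.~Soff, Phys.\ Rev.\ D {\bf 54}, 2399 (1996).
\bibitem{MOM} P.~N.~Meisinger, M.~C.~Ogilvie and T.~R.~Miller, Phys.\ Lett.\ B {\bf 585}, 149 (2004), hep-ph/0312272.
\bibitem{SR} C.~Sasaki and K.~Redlich, arXiv:1204.4330.
\bibitem{Ruggieri} M.~Ruggieri {\it et al.}, arXiv:1204.5995.
\bibitem{Alba} P.~Alba {\it et al.}, arXiv:1402.6213.
\bibitem{Zhu} J.~Zhu, Z.~Kang and J.~Guo, arXiv:2211.09442.
\bibitem{Gorenstein} M.~I.~Gorenstein and S.~N.~Yang, Phys.\ Rev.\ D {\bf 52}, 5206 (1995).
\bibitem{CK} H.~Cohn and A.~Kumar, J.\ Amer.\ Math.\ Soc.\ {\bf 20}, 99 (2007), Theorem 1.2.
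\bibitem{Mihajlovic} A.~Mihajlovic, arXiv:2611.11534, Sec.~66.1.
\bibitem{Reinosa} U.~Reinosa, J.~Serreau, M.~Tissier and N.~Wschebor, Phys.\ Lett.\ B {\bf 742}, 61 (2015).
\bibitem{Fukushima} K.~Fukushima, Phys.\ Lett.\ B {\bf 591}, 277 (2004).
\bibitem{Borsanyi} S.~Bors\'anyi {\it et al.}, Phys.\ Rev.\ D {\bf 105}, 074513 (2022).
\end{thebibliography}

\end{document}
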